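# Critical current of a superconducting wire with an arbitrary effective barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ginzburg-Landau critical current $j_c$ of a narrow wire containing an arbitrary repulsive barrier, which may consist of any number of normal layers and tunnel interfaces. We prove that $\Lambda/\pi^2\le j_c^2\le 4\Lambda/27$, where $\Lambda$ is the bottom of the spectrum of a linear Schrödinger operator built from the order parameter at zero current. Both constants are optimal, and the estimate $0.35\sqrt\Lambda$ is always within 10% of $j_c$. For two delta barriers of large strength $g$, we obtain $j_c$ uniformly over the range of distances in which it was predicted to vanish. At the threshold distance $\pi\xi(T)$ it is asymptotic to $(\sqrt3/2)(2/3\pi)^{1/3}g^{-4/3}$, and the square-root temperature law of a SNSNS structure is rounded by an explicit scaling function. For any finite chain of strong barriers we determine the power of $g$ with which $j_c$ decays.

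## I. Introduction

A narrow superconducting wire carries a current without dissipation only up to a critical value. In Ginzburg-Landau (GL) theory, two limits are classical. A uniform wire is limited by depairing, and a short weak link by the Josephson relation of Aslamazov and Larkin [1]. A single delta barrier interpolates between them [2]. More complicated structures are usually treated one at a time, by matching exact solutions or by numerical integration. It is natural to ask whether one linear quantity controls the critical current of all of them.

Zapata and Sols [3] solved the problem of two delta barriers of strength $g$ a distance $d$ apart, with lengths in units of the coherence length $\xi(T)$. They found that for $g\to\infty$ the critical current, relative to that of one barrier, is zero for $d<\pi$ and rises as $\sqrt{d-\pi}$ beyond that distance. They predicted that the critical current of a SNSNS structure vanishes as $\sqrt{T_c'-T}$ at a temperature $T_c'<T_c$. Barash [4] later used interface conditions that allow the order parameter to jump. He showed that a current of second order in the interface coupling survives for a very short central segment. Related results for thin central layers appear in Refs. [5,6], and periodic arrays were studied in Ref. [7].

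The same equation describes a Gross-Pitaevskii fluid flowing past an obstacle. Hakim [8] solved the case of a point obstacle. Mariş [9] proved existence for general obstacles under an explicit condition that restricts their total strength. Arcoya, López-Martínez and Martínez-Teruel [10] recently extended the existence theory and obtained a necessary condition for arbitrary positive measures. They point out that the critical velocity has not been rigorously determined beyond the point obstacle. Their necessary condition can be far from the threshold: for two strong barriers it allows currents of order $1/g$ at every distance.

Our main result is a necessary condition and a sufficient condition that differ only by the factor $2\pi/\sqrt{27}=1.209$, whatever the shape, strength or number of the barriers. It covers the models of both Refs. [3] and [4]. We then determine the critical current of the double barrier where the limit of Ref. [3] gives zero, and extend the analysis to chains.

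Some of our tools are standard. Dividing by the zero-current solution is the device of Lassoued and Mironescu [11]. Eigenvalue upper bounds for the threshold of a nonlinear problem go back to Keller and Cohen [12], and one with the constant $4/27$ is known for electrostatic membranes [13]. The main new step is the optimal lower bound.

Section II defines the model and Section III proves the general bounds. Section IV treats strong barriers, Section V gives experimental consequences, and Section VI concludes. The longer derivations are in the appendices.

## II. The model

We use the reduced units of Ref. [3]. For an order parameter $\psi=Re^{i\varphi}$ with current $j=R^2\varphi'\ge0$, we consider
$$
R''=VR+\nu(x)(R^3-R)+\frac{j^2}{R^3},\qquad R>0,\qquad R(\pm\infty)=R_\infty . \tag{1}
$$
Here $R_\infty$ is the largest root of $R^6-R^4+j^2=0$, which requires $j^2\le4/27$. The barrier $V$ is any finite nonnegative measure. The measurable function $\nu$ takes values in $[0,1]$ and equals 1 outside a bounded interval. The critical current $j_c$ is the supremum of the currents for which (1) has a solution.

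The model of Ref. [3] is
$$
\nu\equiv1,\qquad V=g[\delta(x-a)+\delta(x+a)],\qquad d=2a. \tag{2}
$$
The function $\nu$ allows for tunnel interfaces. Take a segment of length $1/g_\ell$ with $\nu=V=0$, and place a delta barrier of strength $g_\delta$ at each end. Since $\psi$ is linear on the segment, its outer derivatives obey
$$
\psi'_\pm=g_\ell(\psi_+-\psi_-)\pm g_\delta\psi_\pm .
$$
These are the interface conditions of Ref. [4].

A continuous function is a *subsolution* if it satisfies the differential equation in (1) with $\ge$ in place of $=$, in the sense of distributions. Appendix A proves the following facts.

**Lemma 1.** (a) For $j=0$, problem (1) has a solution $R_0$ with $0<\inf R_0\le R_0\le1$. Every solution with $j>0$ satisfies $R\le R_0$.

(b) If for some $j>0$ there is a bounded subsolution with positive infimum, then (1) has a solution with that current, and among such solutions there is a largest one.

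A solution is a subsolution for every smaller current, so solutions exist for all $j<j_c$. For a symmetric structure, $R_0$ and the largest solution are even.

We now remove the barrier from the equation. Define
$$
t=\int_0^x\frac{dx'}{R_0^2},\qquad w=\frac R{R_0},\qquad q=\nu R_0^6 ,
$$
and denote $t$ derivatives by dots. Since $R_0R''-RR_0''=(R_0^2w')'=\ddot w/R_0^2$, the differential equation in (1) is equivalent to
$$
\ddot w=\frac{j^2}{w^3}-q(t)f(w),\qquad f(w)\equiv w(1-w^2). \tag{3}
$$
By Lemma 1, solutions of (1) have $0<w\le1$. Let $\Lambda$ be the bottom of the spectrum of $-d^2/dt^2+q$:
$$
\Lambda=\inf_h\frac{\int(\dot h^2+qh^2)\,dt}{\int h^2\,dt}
=\inf_h\frac{\int(R_0^2h'^2+\nu R_0^4h^2)\,dx}{\int R_0^{-2}h^2\,dx}. \tag{4}
$$
We have $\Lambda>0$, because $q$ is nonnegative and is bounded away from zero outside a bounded interval.

## III. Bounds on the critical current

### A. General properties

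**Theorem 1.** *For every $V$ and $\nu$ as above,*
$$
\frac{\Lambda}{\pi^2}\le j_c^2\le\frac{4}{27}\Lambda . \tag{5}
$$
*Neither constant can be improved, even for $\nu\equiv1$.*

Thus $0.318\sqrt\Lambda<j_c<0.385\sqrt\Lambda$. In particular, no barrier of this class makes the critical current vanish.

The upper bound is attained by the uniform wire, where $\Lambda=1$ and $j_c^2=4/27$.

The lower bound is approached by a single barrier $V=g\delta(x)$ as $g\to\infty$, where $j_c\sim1/(2g)$ [2]. Indeed, in this case $R_0=\tanh[(|x|+x_0)/\sqrt2]$, and $r=R_0(0)$ solves $\sqrt2(1-r^2)=gr$. The interval $|x|\le1$ therefore has $t$-length $2\sqrt2/r+O(1)=2g+O(1)$. Outside it, $q\ge\tanh^6(1/\sqrt2)$. Comparison with a square well gives $\Lambda\ge(1-o(1))(\pi/2g)^2$, so that $j_c^2/\Lambda\le(1+o(1))/\pi^2$.

The theorem also applies to the problem of Refs. [8–10]. In the normalization of Ref. [10], the amplitude of a flow with subsonic velocity $v$ past an obstacle $\mu$ is $kR(kx)$. Here $k^2=1+v^2/4$, and $R$ solves (1) with $\nu\equiv1$, $j=v/(2k^3)$ and $V(x)=k^{-2}\mu(x/k)$.

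### B. Upper bound

Put $w_*=\sqrt{2/3}$ and define the continuous function
$$
\alpha(w)=\begin{cases}\tfrac{27}{4}w^3,&0<w\le w_*,\\[2pt] (\tfrac43w_*-w)^{-1},&w_*\le w\le1.\end{cases}
$$
It satisfies
$$
\frac{d\alpha}{dw}\ge\alpha^2,\qquad \alpha\ge\tfrac{27}4w^3,\qquad \alpha f\le1 .
$$
On the first interval, these follow from $w^4\le4/9$ and $w^4(1-w^2)\le4/27$. On the second, $d\alpha/dw=\alpha^2$, and the other two inequalities read $w^3(\frac43w_*-w)\le\frac4{27}$ and $2w-w^3\le\frac43w_*$. Both left sides are largest at $w=w_*$, where equality holds.

Let $w$ come from a solution of (1), and set $p=\alpha(w)\dot w$. By (3),
$$
\dot p-p^2=\Big(\frac{d\alpha}{dw}-\alpha^2\Big)\dot w^2+\frac{\alpha j^2}{w^3}-q\alpha f\ge\frac{27}4j^2-q .
$$
For smooth $h$ of compact support, an integration by parts then gives
$$
0\le\int(\dot h+ph)^2dt\le\int\Big[\dot h^2+\Big(q-\frac{27}4j^2\Big)h^2\Big]dt .
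$$
Hence $\Lambda\ge27j^2/4$.

### C. Lower bound

The idea is that a current below $\sqrt\Lambda/\pi$ cannot deplete the condensate density to exactly one half of its zero-current value. The proof compares an arbitrary solution with the critical Aslamazov-Larkin link. For $j=1$, that link has $q=0$ and $w^2=(1+4t^2)/2$ on $|t|\le1/2$, with linear ground state $\cos\pi t$.

**Lemma 2.** *Let $q\ge0$ be bounded, and let $w$ solve (3) on $[-n,n]$ with $j>0$. Suppose that $w(\pm n)=1$, that $w<1$ in the interior, and that $\min w=1/\sqrt2$. Then $\Lambda\le\pi^2j^2$.*

*Proof.* Rescaling $t$ divides $q$ and $\Lambda$ by $j^2$, so we may take $j=1$.

*Step 1: a gradient bound.* The quantity $E=\dot w^2+w^{-2}$ obeys $\dot E=-2qf\dot w$. Suppose $\dot w(t_1)>0$, and let $t_2<t_1$ be the nearest zero of $\dot w$. It exists because $w(-n)=1\ge w(t_1)$. Since $E$ does not increase on $[t_2,t_1]$, we get $E(t_1)\le w(t_2)^{-2}\le2$. The case $\dot w<0$ is symmetric, and the case $\dot w=0$ is immediate. So $E\le2$ everywhere.

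Define $y=\sqrt{2w^2-1}\in[0,1]$. The bound on $E$ says that $|w\dot w|\le y$. Thus $y$ is Lipschitz, and almost everywhere
$$
\dot y=2\theta,\qquad w\dot w=\theta y,\qquad |\theta|\le1 .
$$

*Step 2: a Riccati inequality.* For $0\le y<1$ define
$$
M=\frac{4y}{1-y^4},\qquad Q=\frac{8(1-y^2)}{(1-y^4)^2},\qquad \Theta=\pi\tan\frac{\pi y}2,\qquad \Phi=M-\Theta ,
$$
$$
P=\pi^2+\Phi^2-Q,\qquad B=\tfrac12(3y^2-1)M^2=(3w^2-2)M^2 .
$$
Then $\dot w/f=\theta M$ and $1/(w^3f)=Q$. Direct differentiation gives $2M_y=Q+B+M^2$ and $2\Theta_y=\pi^2+\Theta^2$. It follows that
$$
2(\Phi_y-M\Phi)=B-P. \tag{6}
$$

Consider the function
$$
p=\Phi(y)-\frac{\dot w}{f(w)},
$$
which is locally Lipschitz on $(-n,n)$. For the Aslamazov-Larkin link and $t>0$, it is the logarithmic derivative of $\cos\pi t$. In general, (3) gives
$$
\dot p=2\theta\Phi_y-Q+q-(3w^2-1)\theta^2M^2 .
$$
Adding $p^2=(\Phi-\theta M)^2$ and using (6), we find
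$$
\dot p+p^2-q+\pi^2=P+\theta(B-P)-\theta^2B=(1-\theta)(P+\theta B).
$$
Appendix B proves the elementary inequality $P\ge|B|$. Therefore
$$
\dot p+p^2\ge q-\pi^2 . \tag{7}
$$

*Step 3: Sturm comparison.* Suppose $\Lambda>\pi^2$. Let $h$ solve $-\ddot h+qh=\pi^2h$ with $h(-n-1)=0$ and $\dot h(-n-1)=1$. A second zero of $h$ would provide a trial function showing $\Lambda\le\pi^2$. So $h>0$ on $[-n,n]$.

Let $t_0$ be a minimum point of $w$. Reflecting $t$ if necessary before defining $p$, we may assume $\dot h(t_0)\le0$. Since $p(t_0)=0$, the difference $Z=p-\dot h/h$ has $Z(t_0)\ge0$. By (7),
$$
\dot Z\ge-(p+\dot h/h)Z .
$$
Hence $Z\ge0$ on $[t_0,n)$, and $p$ is bounded below there.

Near $t=n$, however, $\ddot w>0$ by (3). Since $w<1=w(n)$, this forces $\dot w(n)>0$, and so $\dot w/f\to+\infty$. Appendix B also shows that $\Phi\le0$. Thus $p\to-\infty$, a contradiction. ∎

We now construct a solution for $0<\pi^2j^2<\Lambda$. We use the Leray-Schauder alternative [14]: a compact continuous map $K$ on a closed ball about the origin of a Banach space has a fixed point, unless $u=sK(u)$ for some $u$ on the boundary and some $s\in(0,1)$.

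Take the ball $\|u\|_\infty\le1-1/\sqrt2$ in $C[-n,n]$. With $w=1-u$, let $K(u)=v$ be the solution of the linear problem
$$
-\ddot v+qw(1+w)v=j^2/w^3,\qquad v(\pm n)=0 .
$$
The map $K$ is compact and continuous. By the maximum principle, $v>0$ in the interior.

If $u=sK(u)$ with $u$ on the boundary of the ball, then $w$ solves (3) with current $\sqrt s\,j$ and meets all the hypotheses of Lemma 2. This would give $\Lambda\le\pi^2sj^2$, which is false. So $K$ has a fixed point, that is, a solution of (3) on $[-n,n]$ with $1/\sqrt2\le w\le1$.

These solutions have second derivatives bounded uniformly in $n$. A subsequence converges as $n\to\infty$ to a solution of (3) on the whole line with the same bounds. Then $R_0w$ is a bounded subsolution with positive infimum, and Lemma 1 gives a solution of (1). This proves Theorem 1. ∎

## IV. Josephson limit

In this section $\nu\equiv1$.

### A. Two barriers

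For the structure (2), define
$$
G=\sqrt{1+g^2},\qquad b=a+\arctan\frac1g,\qquad \eta=\Big(\frac{3\pi}{4G^2}\Big)^{1/3},\qquad \tau=-\frac{2\cos b}\eta ,
$$
and the scaling function
$$
\Omega(\tau)=\max_{z\ge0}\big[z-z^2(z-\tau)^2\big]. \tag{8}
$$
Close to the threshold, $\tau\simeq(d-\pi)/\eta$.

**Theorem 2.** *Fix any $\tau_0\ge0$. As $g\to\infty$, uniformly in $0\le d\le\pi+\tau_0\eta$,*
$$
j_c^2=(1+o(1))\,\frac{4\eta}{3\pi}\,\frac{\Omega(\tau)}{G^2\sin^2b}. \tag{9}
$$

The proof is in Appendix C. The formula contains three regimes.

For $\tau\to-\infty$ we have $\Omega\sim1/(4\tau^2)$. Hence, when $\pi-d\gg g^{-2/3}$,
$$
j_c\sim\frac1{2[(g^2-1)\sin d+2g\cos d]} . \tag{10}
$$
The $g^{-2}$ scaling at fixed $d$ is the counterpart of the second-order currents found in Refs. [4,5]. At $d=0$, Eq. (10) gives $1/(4g)$, as it must for one barrier of strength $2g$.

At the threshold, $\Omega(0)=3\cdot4^{-4/3}$ gives
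$$
j_c\sim\frac{\sqrt3}2\Big(\frac2{3\pi}\Big)^{1/3}g^{-4/3},\qquad d=\pi . \tag{11}
$$

For $\tau\to+\infty$ we have $\Omega\sim\tau$, which corresponds to $(2gj_c)^2\simeq16(d-\pi)/3\pi$. This is the square-root law of Ref. [3], so Eq. (9) joins their result at the upper end of the window.

### B. Chains of barriers

Take $N$ delta barriers at $x_1<\dots<x_N$, with strengths that are fixed positive multiples of $g$. Island $k$ is the interval $[x_k,x_{k+1}]$, of fixed length $d_k$. The leads are labelled $0$ and $N$. To each island associate the map
$$
\phi_k(\beta)=\begin{cases}\beta+1,&d_k<\pi,\\ \min\{\tfrac12,\tfrac13(\beta+1)\},&d_k=\pi,\\ 0,&d_k>\pi.\end{cases}
$$
Starting from $\beta^L_0=\beta^R_N=0$, define
$$
\beta_k^L=\phi_k(\beta^L_{k-1}),\qquad \beta^R_k=\phi_k(\beta^R_{k+1}),\qquad \beta_k=\min(\beta_k^L,\beta_k^R)
$$
for $0<k<N$, and put $\beta_0=\beta_N=0$. The symbol $\asymp$ means that the ratio of two quantities stays between positive constants as $g\to\infty$.

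**Theorem 3.** *The maximum of $R_0$ on island $k$ is $A_k\asymp g^{-\beta_k}$, and*
$$
j_c\asymp g^{-\gamma},\qquad \gamma=1+\max_{1\le k\le N}(\beta_{k-1}+\beta_k).
$$

The proof, in Appendix D, uses Theorem 1. If all islands are longer than $\pi$, then $\gamma=1$. If all are shorter, then $\gamma=N$. If all have length exactly $\pi$, then $\beta_k^L=(1-3^{-k})/2$ and
$$
\gamma=2-\tfrac12\big(3^{-\lfloor N/2\rfloor}+3^{-\lfloor(N-1)/2\rfloor}\big).
$$
For $N=2,3,4,5$ this gives $4/3,\ 5/3,\ 16/9,\ 17/9$.

## V. Experimental predictions

Consider a SNSNS structure whose normal segments have length $L$ and coherence length $\xi_N$, and lie a physical distance $D$ apart. For $L\ll\xi_N\ll\xi(T)$ it is described by (2), with $g=L\xi(T)/\xi_N^2$ and $d=D/\xi(T)$ [3].

Let $T_c'=T_c-\Delta T_c$ be the temperature at which $d=\pi$, and let $g_0=g(T_c')$. Then $gd=\pi g_0$ at every temperature. We compare the critical current $I_c$ with that of one SNS junction, $I_c^{(1)}$. For large $g$, their ratio is $2gj_c$.

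Since $\xi\propto(T_c-T)^{-1/2}$, near $T_c'$ we have $d-\pi\simeq\pi(T_c'-T)/(2\Delta T_c)$. For $g_0\gg1$, Eq. (9) becomes
$$
\Big(\frac{I_c}{I_c^{(1)}}\Big)^2\simeq\frac{16\eta}{3\pi}\,\Omega\Big(\frac{T_c'-T}{\delta T}\Big),\qquad \delta T=\Big(\frac6{\pi^2g_0^2}\Big)^{1/3}\Delta T_c .
$$
Curves from samples with different $g_0$ should therefore collapse onto the single function (8).

The square-root law requires $T_c'-T\gg\delta T$. At $T_c'$ itself, $I_c/I_c^{(1)}\simeq1.03\,g_0^{-1/3}$, which is still about one tenth for $g_0=10^3$.

The current remains positive up to $T_c$. As $T\to T_c$, Eq. (10) gives
$$
I_c/I_c^{(1)}\to\frac1{2+\pi g_0}.
$$
The $(T_c-T)^2$ law of a single junction thus returns, with a reduced coefficient.

## VI. Conclusions

The critical current of a GL wire with any repulsive barrier is fixed, to within 10%, by the linear problem (4). The uniform wire and the Josephson junction are the two extreme cases. This is compatible with the finding of Ref. [3] that GL solutions do not evolve into linear scattering states, since (4) is a ground-state problem built on the nonlinear profile $R_0$.

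For two strong barriers, the threshold at $d=\pi\xi(T)$ is a crossover of width $g^{-2/3}$, at which $j_c$ scales as $g^{-4/3}$. Longer chains produce a sequence of further fractional exponents.

All these results concern stationary solutions in one dimension. We have not addressed dynamical stability or fluctuations, nor determined the prefactors in Theorem 3.

## Appendix A: The largest solution

Let $F(R)=R^3-R+j^2/R^3$. The equation in (1) reads $R''=VR+H$, with
$$
H(x,R)=\nu F(R)+(1-\nu)j^2/R^3 .
$$

*Upper bound.* Let $j>0$, and let $R_-$ be a bounded subsolution with positive infimum. If $j^2>4/27$, then $H>0$, and $R_-$ would be bounded and strictly convex, which is impossible.

Otherwise, $R_-$ is strictly convex on each component of $\{R_->R_\infty\}$ and equals $R_\infty$ at any finite endpoint. A bounded function cannot do this, so $R_-\le R_\infty$.

*Monotone iteration* [15]. The constant $R_\infty$ is a supersolution. Choose $\kappa>0$ so that $\kappa R-H$ increases with $R$ on $[\inf R_-,R_\infty]$. The operator $-d^2/dx^2+V+\kappa$ has a positive inverse on bounded functions. The iteration
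$$
(-d^2/dx^2+V+\kappa)R^{(m+1)}=\kappa R^{(m)}-H(x,R^{(m)}),\qquad R^{(0)}=R_\infty ,
$$
therefore decreases to a solution $\bar R\ge R_-$ of the differential equation. The maximum of two subsolutions is a subsolution. Applying the same comparison to such a maximum shows that $\bar R$ dominates every bounded subsolution with positive infimum.

*Behavior at infinity.* If $j^2=4/27$, then $H\ge0$. So $\bar R$ is convex and bounded, hence constant, and it equals $R_\infty$.

If $j^2<4/27$, let $R_1$ be the smaller positive zero of $F$. The separatrix of the uniform wire has slope
$$
\sigma(R)=\frac{(R_\infty^2-R^2)\sqrt{R^2-2+2R_\infty^2}}{\sqrt2\,R},\qquad \sigma\frac{d\sigma}{dR}=F .
$$
On $[R_1,R_\infty]$, $\sigma$ decreases from a positive value to zero.

There are arbitrarily large $x_0$ with $\bar R(x_0)\ge R_1$. Otherwise $\bar R$ would eventually be convex and would decrease to a limit at which $F>0$, which is impossible.

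Let $m(x)=V((x,\infty))$. Choose such an $x_0$ with $m(x_0)<\sigma(R_1)$ and with $\nu=1$ beyond $x_0$. Solve
$$
W'=\sigma(W)-m(x),\qquad W(x_0)=R_1 .
$$
Then $W$ stays in $[R_1,R_\infty]$, and it tends to $R_\infty$ because $m\to0$. Moreover,
$$
W''=F(W)-m\frac{d\sigma}{dR}+V\ge F(W)+VW .
$$
Replacing $\bar R$ by $\max(\bar R,W)$ for $x\ge x_0$ thus gives a subsolution. Hence $\bar R\ge W$, and $\bar R\to R_\infty$. The left end is treated in the same way. This proves Lemma 1(b).

*Zero current.* For $j=0$, the iteration from $R^{(0)}=1$ works on the range $[0,1]$. Its limit $R_0$ dominates every subsolution with values in that range, including all solutions with $j>0$. It also dominates the function $W$ constructed with $R_1=0$ and $\sigma=(1-R^2)/\sqrt2$, extended by zero, and the analogous function on the left. Hence $R_0(\pm\infty)=1$.

Finally, at a zero of $R_0$ both one-sided derivatives would vanish, which would force $R_0\equiv0$. This proves Lemma 1(a).

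## Appendix B: The inequality $P\ge|B|$

Put $\zeta=y^2\in[0,1)$. The partial fraction expansion of the tangent gives
$$
-\Phi=4y\Big[\frac\zeta{1-\zeta^2}+S(\zeta)\Big],\qquad S(\zeta)=\sum_{k=3,5,\dots}\frac1{k^2-\zeta}.
$$
In particular, $\Phi\le0$. The series telescopes at $\zeta=1$, giving $S(1)=1/4$. Since $k^2-\zeta\ge8$,
$$
S(1)-S(\zeta)=\sum_k\frac{1-\zeta}{(k^2-1)(k^2-\zeta)}\le\frac{1-\zeta}{32}. \tag{B1}
$$

Set $X=(1-\zeta^2)^2(P-|B|)/8$. Using $\pi^2>8$ and dropping the term in $S^2$, we get
$$
X\ge(1-\zeta^2)^2+2\zeta^3+4S\zeta^2(1-\zeta^2)-(1-\zeta)-\zeta|3\zeta-1| .
$$
For $\zeta\le1/3$, the right side is at least $(1-\zeta^2)^2-1+3\zeta^2\ge0$.

For $\zeta\ge1/3$, it equals
$$
(1-\zeta)\big[(1-\zeta)(1+\zeta)^2+4S\zeta^2(1+\zeta)-(2\zeta^2-\zeta+1)\big].
$$
By (B1), $4S\ge1-(1-\zeta)/8$. Also
$$
\zeta^2(1+\zeta)-(2\zeta^2-\zeta+1)=-(1-\zeta)(1+\zeta^2).
$$
Hence $X\ge(1-\zeta)^2\,[\,2\zeta-\zeta^2(1+\zeta)/8\,]\ge0$.

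## Appendix C: Matching for two strong barriers

To prove uniformity, it suffices to consider sequences with $g\to\infty$ along which $a$ converges. Throughout, $a=O(\sin b)$, $G\sin b\ge1$, and $\tau$ is bounded above.

*Inner solution.* For $A>0$, solve $\psi''+\psi=|\psi|^2\psi$ on $[0,a]$ with $\psi(0)=A$ and $\psi'(0)=ij/A$. Every even solution of (1) is of this form between the barriers.

Write $\psi=Ac+i(j/A)s$, where $c$ and $s$ solve $u''+u=|\psi|^2u$ with the initial data of $\cos x$ and $\sin x$. The derivative just outside the barrier is $\psi'_+=\psi'(a)+g\psi(a)$. Variation of constants gives the exact relation
$$
\frac{\psi'_+}G=A\Big[\cos b+\int_0^a\sin(b-x)|\psi|^2c\,dx\Big]+\frac{ij}A\Big[\sin b+\int_0^a\sin(b-x)|\psi|^2s\,dx\Big]. \tag{C1}
$$

*A priori bound.* Apply (C1) to $R_0$, for which $\psi'_+\le1/\sqrt2$ and, by concavity, $1-x/a\le c\le1$. If $a\le1$, then $\cos b\ge1/2$ for large $g$, so $R_0(0)=O(1/g)$. If $a\ge1$, then $\cos b\ge-O(\eta)$, and we obtain
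$$
R_0(0)^3\le O(g^{-1})+O(g^{-2/3})R_0(0).
$$
In both cases $R_0(0)=O(g^{-1/3})$. By Lemma 1, every solution has $|\psi|=O(g^{-1/3})$ between the barriers.

*Expansion.* Put $Y=jG\sin b/A$. If $\sup|\psi|=O(g^{-1/3})$, then
$$
c=\cos x+O(g^{-2/3}),\qquad s=\sin x+O(g^{-2/3}x),
$$
and so $\operatorname{Im}\psi'_+=(1+o(1))Y$.

If in addition $Y=O(1)$, then $\operatorname{Im}\psi=O(1/g)$, and (C1) gives
$$
\operatorname{Re}\psi_+'=GA(\cos b+IA^2)+o(1),\qquad I=\int_0^a\sin(b-x)\cos^3x\,dx .
$$
We may replace $I$ by $3\pi/16$ whenever the right side is bounded for either choice. Indeed, if $a\to\pi/2$, then $I\to3\pi/16$ and $GA^3=O(1)$. Otherwise $\cos b$ stays away from zero, so boundedness forces $A=O(1/g)$ and $GA^3\to0$.

With $A^2=8\eta z/3\pi$, we arrive at
$$
\psi'_+=\sqrt{z/2}\,(z-\tau)+iY+o(1),\qquad j^2=\frac{4\eta}{3\pi}\,\frac{2Y^2z}{G^2\sin^2b}. \tag{C2}
$$

We also need the implication
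$$
z(z-\tau)^2\le2\quad\Longrightarrow\quad z=O(\Omega(\tau)). \tag{C3}
$$
For bounded $\tau$ this is clear. For $\tau\le-1$, the hypothesis gives $z\le2/\tau^2$, while the trial value $1/(4\tau^2)$ in (8) gives $\Omega\ge1/(8\tau^2)$.

*Outer solution.* Let $r=|\psi(a)|$. The separatrix slope satisfies
$$
\sigma(r)^2+\frac{j^2}{r^2}=E_\infty-r^2+\frac{r^4}2,\qquad E_\infty=R_\infty^2-\frac{R_\infty^4}2+\frac{j^2}{R_\infty^2}=\frac12+O(j^2).
$$
On the other hand,
$$
|\psi'_+|^2=[R'(a^-)+gr]^2+j^2/r^2 .
$$

*Necessity.* For $0<j<j_c$, take the largest solution, which is even. It follows the separatrix for $x>a$, so $|\psi'_+|^2=E_\infty-r^2+r^4/2$. In particular $Y=O(1)$ and $j\le r|\psi'_+|\to0$. Then (C2) yields
$$
z(z-\tau)^2+2Y^2=1+o(1).
$$
By (C3), $2Y^2z\le\Omega(\tau)+o(z)=(1+o(1))\Omega(\tau)$. This is the upper bound in (9).

*Sufficiency.* Fix $0<\epsilon<1$. Let $z$ be a maximizer in (8), and choose $j$ so that $2Y^2z=(1-\epsilon)\Omega(\tau)$. Then $A=O(g^{-1/3})$, $Y\le1$ and $j\le A$.

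As long as $|\psi|\le1$, the functions $c$ and $s/x$ are bounded, so that $|\psi|=O(A+1/g)$. By continuity this bound holds on all of $[0,a]$, and (C2) applies:
$$
2|\psi_+'|^2=1-\epsilon\,\Omega(\tau)/z+o(1).
$$
By (C3), the right side stays below 1 by a fixed amount. Hence, for large $g$, $\sigma(r)$ is real and exceeds $|R'(a^-)+gr|$.

Continue $|\psi|$ beyond $a$ along the rising separatrix, and extend it evenly. The jump of the derivative at each barrier exceeds $gr$, so the result is a bounded subsolution with positive infimum. Lemma 1 gives $j\le j_c$. Letting $\epsilon\to0$ completes the proof of Theorem 2.

## Appendix D: Amplitudes in a chain

Put $A_0=A_N=1$ and $r_k=R_0(x_k)$. Below, $\lesssim$ denotes an inequality up to a constant independent of $g$, and $c,C$ are positive constants of this kind.

*Values at the barriers.* On island $k$, $R_0$ is concave and $|R_0''|\le A_k$. Its slope at an end, measured into the island, is therefore at most $CA_k$. By concavity it is at least $cA_k-Cr$, where $r$ is the value at that end. The same bounds hold in the leads, where $R_0$ is a hyperbolic tangent. The jump condition then gives, for large $g$,
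$$
r_k\asymp(A_{k-1}+A_k)/g . \tag{D1}
$$

*Reduction to the amplitudes.* Let $J=\min_kA_{k-1}A_k/g$. We claim that $j_c\asymp J$.

Any solution has $|\psi|\le A_k$ and $|\psi''|\le A_k$ on island $k$, and hence $|\psi'|\lesssim A_k$ there. The same holds in the leads. At a barrier of strength $g_k$ we have $g_k\psi=\psi'_+-\psi'_-$, so that
$$
g_kj=\operatorname{Im}\big(\overline{\psi'_+}\,\psi'_-\big)\lesssim A_{k-1}A_k .
$$
Thus $j_c\lesssim J$.

For the converse, consider the half of an island adjacent to $x_k$, or the adjacent unit interval of a lead, and let $A$ be its amplitude. Concavity gives $R_0\gtrsim r_k+A|x-x_k|$ there. The $t$-length of this piece is therefore $\lesssim1/(r_kA)$.

By (D1), the interval $[x_1-1,x_N+1]$ has $t$-length $\lesssim1/J$. Outside it, $q\ge\tanh^6(1/\sqrt2)$. Comparison with a square well gives $\Lambda\gtrsim J^2$, and Theorem 1 gives $j_c\gtrsim J$.

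*Relations between the amplitudes.* Multiply the equation for $R_0$ on island $k$ by $e=\sin\kappa(x-x_k)$, with $\kappa=\pi/d_k$, and integrate:
$$
\kappa(r_k+r_{k+1})=(\kappa^2-1)\int eR_0\,dx+\int eR_0^3\,dx .
$$
By concavity, the two integrals are $\asymp A_k$ and $\asymp A_k^3$. Together with (D1), this gives
$$
\begin{aligned}
A_k&\asymp(A_{k-1}+A_{k+1})/g &&(d_k<\pi),\\
A_k^3&\asymp(A_{k-1}+A_k+A_{k+1})/g &&(d_k=\pi),\\
A_k&\asymp1 &&(d_k>\pi).
\end{aligned}\tag{D2}
$$
In the second case, both $A_k\gtrsim g^{-1/2}$ and $A_k\gtrsim(A_{k\pm1}/g)^{1/3}$ hold. Induction from either lead therefore gives $A_k\gtrsim g^{-\beta_k}$.

For the opposite inequality, start at island $k$. Move to the neighbor of larger amplitude for as long as that amplitude is strictly greater than the current one, stopping if a lead is reached. The walk cannot turn back, and by symmetry we may suppose it moves left or does not move.

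By (D2), for large $g$ it ends at a lead, at an island longer than $\pi$, or at an island of length $\pi$ with amplitude $\lesssim g^{-1/2}$. In each case its endpoint $m$ has $A_m\lesssim g^{-\beta_m^L}$.

At each earlier island $i$ of the walk, $A_{i-1}$ is the largest of the three amplitudes in (D2). So $A_{i-1}\lesssim g^{-\beta^L_{i-1}}$ implies $A_i\lesssim g^{-\beta_i^L}$. Retracing the walk gives
$$
A_k\lesssim g^{-\beta_k^L}\le g^{-\beta_k}.
$$
This proves Theorem 3.

## References

1. L. G. Aslamazov and A. I. Larkin, JETP Lett. **9**, 87 (1969).
2. F. Sols and J. Ferrer, Phys. Rev. B **49**, 15913 (1994).
3. I. Zapata and F. Sols, Phys. Rev. B **53**, 6693 (1996); arXiv:cond-mat/9511103.
4. Yu. S. Barash, arXiv:1803.09244 (2018); see also the review arXiv:2208.13038 (2022).
5. M. Yu. Kupriyanov, A. Brinkman, A. A. Golubov, M. Siegel and H. Rogalla, Physica C **326–327**, 16 (1999).
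6. S. V. Bakurskiy *et al.*, arXiv:1310.0142 (2013).
7. D. Taras-Semchuk and J. M. F. Gunn, arXiv:cond-mat/9812268 (1998).
8. V. Hakim, Phys. Rev. E **55**, 2835 (1997).
9. M. Mariş, Proc. Roy. Soc. Edinburgh A **133**, 409 (2003).
10. D. Arcoya, S. López-Martínez and M. Martínez-Teruel, arXiv:2612.21901 (2026).
11. L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
12. H. B. Keller and D. S. Cohen, J. Math. Mech. **16**, 1361 (1967).
13. N. Ghoussoub and Y. Guo, arXiv:math/0509534 (2005), and references therein.
14. A. Granas and J. Dugundji, *Fixed Point Theory* (Springer, New York, 2003).
15. D. H. Sattinger, Indiana Univ. Math. J. **21**, 979 (1972).
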